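\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\mathrm e}\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\TV}{TV}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (\emph{#2}).}

\title{The Minimax Signal Strength for Testing an Arbitrary\\
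Graph Property in Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neykov, Lu and Liu showed that a property of the graph of a Gaussian
graphical model cannot be tested when the signal strength is below a small
multiple of $\sqrt{M/n}$, where $M$ is a packing entropy. We replace this
necessary condition by one that is also sufficient, for every graph
property. We define a divider entropy $H$ by counting edge sets that change
the property. Under a mild sparsity condition, the minimax risk tends to
one below $C\sqrt{2H/n}$ and to zero above $(1+\sqrt3)\,C\sqrt{2H/n}$, where
$C$ bounds the eigenvalues of the precision matrix. No monotonicity or
symmetry is assumed, and the degrees may grow. The lower threshold is exact
for all increasing properties with small witnesses. We also prove the
original lower bound in its full range without the packing and fixed-degree
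hypotheses, and we sharpen it further by randomizing both hypotheses.
\end{abstract}

\noindent\textbf{Keywords:} combinatorial inference, minimax testing, sharp
constants, sensitivity of Boolean functions.

\section{Introduction}

A graphical model encodes the dependence among $d$ variables in a graph.
Often one wants the answer to a single question about this graph, such as
whether it is connected, whether it has a cycle, or whether it has a vertex
of large degree. This paper determines how strong the edges must be for an
arbitrary question of this kind to be answerable.

We use the framework of Neykov, Lu and Liu \cite{NLL}. We observe $n$
independent samples from $N_d(0,\Theta^{-1})$, and the graph $G(\Theta)$
consists of the pairs $uv$, $u\ne v$, with $\Theta_{uv}\ne0$. For fixed
constants $1<C\le L$ let
\[
\cM(s)=\Big\{\Theta=\Theta^T:\ C^{-1}\le\lambda_{\min}(\Theta)\le
\lambda_{\max}(\Theta)\le C,\ \|\Theta\|_1\le L,\
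\max_v\|\Theta_{*v}\|_0\le s\Big\}.
\]
The graphs of these matrices belong to the class $\cK$ of graphs on
$\{1,\dots,d\}$ with maximum degree at most $D:=s-1\ge1$. A
\emph{sub-decomposition} is a pair of disjoint classes
$\cG_0,\cG_1\subseteq\cK$. Let $\cS_i(\theta,s)$ be the set of
$\Theta\in\cM(s)$ with $G(\Theta)\in\cG_i$ and $|\Theta_e|\ge\theta$ for all
edges $e$ of $G(\Theta)$. The minimax risk at signal strength $\theta$ is
\[
\gamma(\theta)=\inf_\psi\Big[\sup_{\Theta\in\cS_0(\theta,s)}\PP_\Theta(\psi=1)
+\sup_{\Theta\in\cS_1(\theta,s)}\PP_\Theta(\psi=0)\Big].
\]
It is nonincreasing in $\theta$. A \emph{property} is any nonconstant
function $f:\cK\to\{0,1\}$, and testing $f$ means taking $\cG_i=f^{-1}(i)$.

The main result of \cite{NLL}, their Theorem 2.1, starts from a graph
$G_0\in\cG_0$ whose maximum degree is at most a fixed integer $D_0$. A
\emph{divider} is a set $\cC$ of edges, each of which moves $G_0$ into
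$\cG_1$ when it is added. Its packing entropy $M$ is the logarithm of the
largest number of its edges at mutual distance at least $\log|\cC|$ in $G_0$.
The theorem states that $\gamma(\theta)\to1$ if $M\to\infty$ and
\begin{equation}\label{eq:NLL}
\theta\le\min\Big\{\kappa\sqrt{M/n},\
\frac{\min(1-C^{-1},\re^{-1/2})}{\sqrt2\,(D_0+2)}\Big\}
\end{equation}
for a small unspecified constant $\kappa$. Matching tests are given there
for a list of properties, all at the rate $\sqrt{\log d/n}$. In general,
however, \eqref{eq:NLL} does not give the right rate. A large divider can
have $M=0$, and we will see a hard property whose dividers have at most two
edges.

\subsection{Contributions}

The first contribution is the minimax rate for every property.
Theorem~\ref{thm:main} locates the critical signal strength between
$C\sqrt{2H/n}$ and $(1+\sqrt3)\,C\sqrt{2H/n}$, for an explicit combinatorial
quantity $H=H(f)$. It holds under the condition
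\begin{equation}\label{eq:A}
s(\log d)^{3/2}=o(\sqrt n),
\end{equation}
which is weaker than the condition imposed on the tests in \cite{NLL}. For
increasing properties with small witnesses the lower end is the exact
threshold (Corollary~\ref{cor:mono}).

The second contribution needs no growth condition.
Theorem~\ref{thm:single} covers the whole range of \eqref{eq:NLL}, replaces
$M$ by $\log|\cC|$ and lets $D_0$ grow. When $(D_0+1)\theta\to0$ it replaces
$\kappa$ by the optimal constant $\sqrt2\,C$.

The third contribution is a lower bound that randomizes both hypotheses
(Theorem~\ref{thm:two}), a direction proposed in the discussion of
\cite{NLL}. It gives the exact constant for a range of problems on the
number of components. For connectivity and cycle presence it places the
constant between $3C$ and $(2+\sqrt2)C$.

\subsection{Related Work}

Lu, Neykov and Liu \cite{LNL} extended \cite{NLL} to monotone graph
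invariants, and Neykov and Liu \cite{NL} proved packing bounds for Ising
models. These papers give sufficient conditions for a lower bound. We know
of no earlier characterization for general properties in this model.

The closest general results concern Boolean functions on the whole cube
under independent bit flips. Reischuk and Schmeltz \cite{RS} proved a lower
bound for nonadaptive noisy queries in terms of sensitivity, which is the
analogue of the largest divider. Gopalan et al.\ \cite{GNSTW} proved that
functions of low sensitivity are noise stable at every point, and
Lemma~\ref{lem:count} uses their downward random walk. Our problem differs
in two ways. The errors on different edges are dependent, and under a
degree constraint sensitivity no longer determines the rate
(Example~\ref{ex:pair}). Our critical sets are a variant of minimal
sensitive blocks, whose number on the cube is studied in \cite{CG}.
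Corollary~\ref{cor:inv} rests on a bounded-degree analogue of Tur\'an's
bound on the sensitivity of graph properties \cite{Turan}.

Several other tools are borrowed. Obtaining a spread family by maximality is
familiar from the sunflower literature \cite{ALWZ}. Our overlap bound adapts
the planting argument of \cite{MNSZ}; see \cite{NWZ,HL} for such bounds under
independent Gaussian noise. Theorem~\ref{thm:single} uses the truncated
second moment method \cite{Ingster}. Our edge statistics apply the debiasing
of \cite{JvdG} to an estimator in the style of \cite{CLL}. Two-sided
dividers resemble the adversary conditions of \cite{Ambainis}, and the
resulting bound has the form of the support recovery threshold in
\cite{BNST}. Random trees cut at a balanced edge were used for noisy
connectivity queries by Gu, Li and Xu \cite{GLX}.

\subsection{Notation}

We identify a graph with its edge set. We write $\sd$ for symmetric
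difference, $G+e$ for $G\cup\{e\}$, $G\sd e$ for $G\sd\{e\}$, and $A_G$ for
the adjacency matrix. For matrices, $\|\cdot\|_1$ is the largest absolute
column sum, $\|\cdot\|_{\max}$ the largest absolute entry and $\|\cdot\|_F$
the Frobenius norm.

Limits are taken as $n\to\infty$ with $d=d(n)\to\infty$; $s$ and $f$ may
depend on $n$. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over the
graphs and matrices involved. For a sequence $t=t_n$ we write
\[
\theta^*\succeq t\ \text{ if }\ \gamma((1-\eps)t)\to1,\qquad
\theta^*\preceq t\ \text{ if }\ \gamma((1+\eps)t)\to0,
\]
in both cases for every fixed $\eps\in(0,1)$. We write $\theta^*\simeq t$ if
both hold.

\subsection{Organization of the Paper}

Section~\ref{sec:main} states the main theorem and applies it.
Section~\ref{sec:test} constructs the test and proves the upper bound.
Section~\ref{sec:two} treats two-sided dividers, and Section~\ref{sec:disc}
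lists what remains open. Section~\ref{sec:proof} proves the lower bound of
the main theorem. The remaining proofs are in the appendices.

\section{Divider Entropy}\label{sec:main}

We first extend the edges of a divider to sets of edges, which may be added
or deleted.

\begin{definition}[Critical Set]
An edge $e$ is \emph{pivotal} at $F\in\cK$ if $F\sd e\in\cK$ and
$f(F\sd e)\ne f(F)$. A nonempty edge set $S$ is \emph{critical} for $G$ if
$G\cup S\in\cK$ and every edge of $S$ is pivotal at $G\sd S$.
\end{definition}

\begin{definition}[Divider Entropy]
Let $N_k(G)$ be the number of critical sets of size $k$ for $G$. The
\emph{divider entropy} of $f$ is
\[
H=\max_{G\in\cK}\ \max_{k\ge1}\ \frac1k\log N_k(G).
\]
\end{definition}

Here $N_1(G)$ is the number of pivotal edges at $G$, so
$H\ge\log|\cC|\ge M$ for every divider. Always $0\le H\le2\log d$.

\begin{theorem}[Minimax Signal Strength]\label{thm:main}
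Assume \eqref{eq:A}. For every property with $H\to\infty$,
\[
C\sqrt{\frac{2H}{n}}\ \preceq\ \theta^*\ \preceq\
(1+\sqrt3)\,C\sqrt{\frac{2H}{n}} .
\]
If $H$ is bounded, then $\gamma(\theta)\to1$ when $n\theta^2\to0$, and
$\gamma(\theta)\to0$ when $n\theta^2\to\infty$.
\end{theorem}

\begin{proof}[Proof Sketch]
The upper bound is proved in Section~\ref{sec:test}. The lower bound is
proved in Section~\ref{sec:proof}, in four steps.

\step1{Matrix construction} We attach a precision matrix to every graph.

\step2{A spread family} At a pair $(G,k)$ attaining $H$, a random critical
set $S$ contains any given set $T$ with probability $O(\re^{-H|T|})$.

\step3{Posterior overlap} Below the threshold, a typical edge $e$ of $S$
therefore has vanishing posterior probability.

\step4{Removing one edge} We transform a sample from $G\sd S$ into an
approximate sample from $G\sd S\sd e$, a graph of the opposite class. By
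Step 3 the likelihood ratio of the two mixtures can drop only negligibly.
This forces the mixtures to be close.
\end{proof}

For single edges, condition \eqref{eq:A} is unnecessary and any
sub-decomposition is allowed.

\begin{theorem}[Single-Edge Dividers]\label{thm:single}
There is a constant $K$, depending only on $C$, with the following property.
Let $G_0\in\cG_0$ have maximum degree at most $D_0$. Let $\cC$ be a set of
edges with $|\cC|\to\infty$ and $G_0\sd e\in\cG_1$ for all $e\in\cC$. If, for
some fixed $\eps>0$,
\[
\rho:=(D_0+\tfrac52)\,\theta\le1-C^{-1}\qquad\text{and}\qquad
(1+K\rho)\,n\theta^2\le(1-\eps)\,2C^2\log|\cC|,
\]
then $\gamma(\theta)\to1$.
\end{theorem}

This contains \eqref{eq:NLL}, because $M\le\log|\cC|$ and
$D_0+\frac52\le\sqrt2(D_0+2)$.

Call $f$ \emph{increasing} if adding edges never decreases it. A
\emph{witness} of such a property is a minimal graph with $f=1$.

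\begin{corollary}[Exact Threshold]\label{cor:mono}
Assume \eqref{eq:A}. Let $f$ be increasing, with witnesses of at most $w$
edges. If $H\to\infty$ and $\log w=o(H)$, then $\theta^*\simeq C\sqrt{2H/n}$.
\end{corollary}

\begin{corollary}[Invariant Properties]\label{cor:inv}
Assume \eqref{eq:A}. Every property that is invariant under relabeling of the
vertices satisfies
$C\sqrt{\log d/n}\preceq\theta^*\preceq4C\sqrt{\log d/n}$.
\end{corollary}

Thus the rate found case by case in \cite{NLL} holds for all invariant
properties.

\subsection{Some Applications}

We assume \eqref{eq:A} and apply Corollary~\ref{cor:mono}. Its proof shows
that a critical set of an increasing property is either contained in $G$ or
disjoint from $G$, and that at most $w^k$ sets of size $k$ are of the first
kind. A set $S$ of the second kind lies in every witness contained in
$G\cup S$.

\begin{example}[Hitting an Edge Set]\label{ex:or}
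Let $\cC$ be any edge set with $|\cC|\to\infty$, and let $f(G)=1$ if $G$
meets $\cC$. Then $w=1$ and $H=\log|\cC|$, so
$\theta^*\simeq C\sqrt{2\log|\cC|/n}$. Hence the lower constants in
Theorems~\ref{thm:main} and~\ref{thm:single} are optimal. If $\cC$ is a star,
every packing entropy is zero.
\end{example}

\begin{example}[Single Edges Do Not Suffice]\label{ex:pair}
Let $D=2$, and let $f(G)=1$ if vertex $1$ is adjacent to both $2i$ and $2i+1$
for some $i\ge1$. No graph in $\cK$ has more than two pivotal edges. However,
$N_2(\emptyset)=\lfloor(d-1)/2\rfloor$, so $H=\frac12\log d+O(1)$ and
$\theta^*\simeq C\sqrt{\log d/n}$.
\end{example}

\begin{example}[Triangles]
Let $2\le D=d^{o(1)}$, and let $f(G)=1$ if $G$ has a triangle. At most
$dD^2$, $d^2D$ and $d^3$ critical sets of sizes $1$, $2$ and $3$ are disjoint
from $G$, and $N_3(\emptyset)=\binom d3$. So $H\sim\log d$ and
$\theta^*\simeq\sqrt2\,C\sqrt{\log d/n}$.
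\end{example}

\begin{example}[Maximum Degree]
Let $f(G)=1$ if some degree exceeds $s_0$, where $s_0<D$ and
$w=s_0+1=d^{o(1)}$. In a union of $\lfloor d/w\rfloor$ disjoint cliques on
$w$ vertices, every edge between two cliques is pivotal. So $H\sim2\log d$
and $\theta^*\simeq2C\sqrt{\log d/n}$.
\end{example}

\section{Plausible Graph Test}\label{sec:test}

The \emph{type} of an edge set $S$ relative to $G$ is the pair
$(|S\setminus G|,|S\cap G|)$. Call $(a,b)\in[1,d^2]^2$ \emph{admissible} if,
for all $i$ and $j$, every $G\in\cK$ has at most $a^ib^j$ critical sets of
type $(i,j)$.

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:A}.
\begin{itemize}
\item[(a)] If $(a,b)$ is admissible and $ab\to\infty$, then
$\theta^*\preceq C\big(\sqrt{2\log(ab^2)}+\sqrt{2\log b}\,\big)/\sqrt n$.
\item[(b)] We have
$\theta^*\preceq C\big(2\sqrt{\log d}+\sqrt{2\log w}\,\big)/\sqrt n$ with
$w=d^2$. If $f$ is increasing, $w$ may be taken to be the largest size of a
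witness.
\end{itemize}
\end{proposition}

Taking $a=b=\re^H$ in (a) gives the upper bound in Theorem~\ref{thm:main}.
When $H$ is bounded, let $a=b$ tend to infinity slowly enough.

At the signal strength in (a), a thresholded estimate $\hat G$ can have many
false edges and need not lie in $\cK$. We therefore look for a graph in $\cK$
that differs from $\hat G$ only in harmless ways. For $F\cup S\in\cK$ put
\[
\partial_Sf(F)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(F\sd T).
\]
If $S$ and $R$ are disjoint and $F\cup S\cup R\in\cK$, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\partial_Sf(F\sd R)=\sum_{T\subseteq R}\partial_{S\cup T}f(F).
\end{equation}

\begin{definition}[Plausible Graph]
A nonempty edge set $S$ is \emph{dangerous} for $G\in\cK$ if there is a set
$Q\subseteq G\setminus S$ with
\[
|Q|\le2|S\setminus G|,\qquad(G\setminus Q)\cup S\in\cK,\qquad
\partial_Sf(G\setminus Q)\ne0 .
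\]
Given an edge set $\hat G$, a graph $G\in\cK$ is \emph{plausible} if
$G\sd\hat G$ contains no set that is dangerous for $G$.
\end{definition}

The set $Q$ makes room for the new edges under the degree constraint. The
test has two steps.
\begin{itemize}
\item[i.] Compute the estimator $\tilde\Theta$ of Section~\ref{sec:est}, and
let $\hat G$ consist of the edges at which $|\tilde\Theta_e|$ exceeds a
threshold.
\item[ii.] Output $f(G)$ for any plausible $G$. If there is none, output $0$.
\end{itemize}
We show that all plausible graphs give the same answer, and that the true
graph is plausible with high probability.

\subsection{Two Combinatorial Lemmas}

\begin{lemma}[Exchange]\label{lem:exch}
For any edge set $\hat G$, if $G$ and $G'$ are plausible then $f(G)=f(G')$.
\end{lemma}

\begin{proof}
Let $Z=G\cap G'$. At each vertex, form as many disjoint pairs as possible,
each consisting of an incident edge of $G\setminus G'$ and an incident edge
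of $G'\setminus G$. Say that paired edges \emph{conflict}. Each edge
conflicts with at most two others. Suppose a vertex meets $p$ edges of
$G\setminus G'$ and $q$ edges of $G'\setminus G$. Then it meets at most
$\max(p,q)$ edges of any conflict-free set $I\subseteq G\sd G'$. Hence
$Z\cup I\in\cK$, and we may define
\[
W=\sum_{I\subseteq(G\sd G')\cap\hat G,\ I\text{ conflict-free}}\partial_If(Z).
\]
This expression is symmetric in $G$ and $G'$, so it suffices to show that
$W=f(G)$.

Put $J=(G\setminus G')\cap\hat G$ and $J_0=(G\setminus G')\setminus\hat G$.
Fix $U\subseteq(G'\setminus G)\cap\hat G$, and let $Q\subseteq G\setminus G'$
be the set of edges that conflict with an edge of $U$. Then $|Q|\le2|U|$ and
$(G\setminus Q)\cup U\in\cK$. By two applications of \eqref{eq:mobius}, the
terms of $W$ with $I\setminus G=U$ add up to
\[
\sum_{T\subseteq J\setminus Q}\partial_{U\cup T}f(Z)
=\partial_Uf\big(Z\cup(J\setminus Q)\big)
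=\sum_{T\subseteq J_0\setminus Q}\partial_{U\cup T}f(G\setminus Q).
\]
In the last sum $U\cup T\subseteq G\sd\hat G$. Since $G$ is plausible, each
term vanishes unless $U=T=\emptyset$. In that case $Q=\emptyset$ and the term
is $f(G)$.
\end{proof}

\begin{lemma}[Counting]\label{lem:count}
If $(a,b)$ is admissible, every $G\in\cK$ has at most
$240^{i+j}(ab^2)^ib^j$ dangerous sets of type $(i,j)$.
\end{lemma}

\begin{proof}
Let $k=i+j$. Call $S$ \emph{decomposable at} $F$ if $F\cup S\in\cK$ and there
are an ordered partition $S=B_1\cup\dots\cup B_r$ and sets $T_l\subseteq B_l$
such that each $B_l$ is critical for $F\sd T_1\sd\cdots\sd T_{l-1}$.

At most $8^ka^ib^j$ sets of type $(i,j)$ are decomposable at a given $F$.
Indeed, there are at most $4^k$ possible sequences of types of the blocks.
Given this sequence, choose $B_1,T_1,B_2,T_2,\dots$ in order. The blocks
contribute at most $a^ib^j$ choices in total, and the subsets $2^k$.

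Next, if $S\neq\emptyset$ and $\partial_Sf(F)\ne0$, then $S$ is decomposable
at $F$. Indeed, $T\mapsto f(F\sd T)$ is not constant on the subsets of $S$,
and a minimal $B_1\subseteq S$ with $f(F\sd B_1)\ne f(F)$ is critical for
$F$. Since $\partial_Sf(F)$ is a signed sum of the numbers
$\partial_{S\setminus B_1}f(F\sd T_1)$ over $T_1\subseteq B_1$, one of them is
nonzero. We conclude by induction.

Now give the edges of $G$ independent exponential clocks of rate one. Let $E$
be the set of edges whose clock rings before time $t_0=\log(1+1/b)$, so each
edge lies in $E$ with probability $1/(b+1)$. Fix a dangerous set $S$ of type
$(i,j)$ with its set $Q$, and put $F=G\setminus Q$. The event that
$Q\subseteq E$ and $E\cap S=\emptyset$ has probability at least
$(2b)^{-2i}2^{-j}\ge4^{-k}b^{-2i}$. We condition on it, which does not affect
the clocks on $F\setminus S$.

The set $S$ is decomposable at $F$. This is certified by the values of $f$ at
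no more than $k+r\le2k$ graphs of the form $F\sd T$ with $T\subseteq S$. Each
of them contains $F\setminus S$. Delete each edge of $F\setminus S$ from all
of these graphs when its clock rings. By admissibility, a graph in $\cK$
contains at most $b$ of its pivotal edges. So the first change in one of the
values occurs at rate at most $2kb$. With probability at least
$\re^{-2kbt_0}\ge\re^{-2k}$ no value changes before time $t_0$. In that case
$S$ is decomposable at $G\setminus E$, with the same type.

The number of dangerous sets of type $(i,j)$, multiplied by
$4^{-k}b^{-2i}\re^{-2k}$, is therefore at most the expected number of sets of
that type decomposable at $G\setminus E$. This is at most $8^ka^ib^j$.
Finally, $32\re^2<240$.
\end{proof}

\subsection{Edge Statistics}\label{sec:est}

Let $\hat\Sigma$ be the matrix of sample second moments. Let $\hat\Theta$
minimize $\|\hat\Sigma\Theta'-I\|_{\max}$ over $\Theta'\in\cM(s)$, and put
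$\tilde\Theta=2\hat\Theta-\hat\Theta\hat\Sigma\hat\Theta$.

\begin{lemma}\label{lem:est}
Assume \eqref{eq:A}. Let $\Theta\in\cM(s)$ be the true matrix and
$\xi=\Theta\hat\Sigma\Theta-\Theta$.
\begin{itemize}
\item[(a)] With probability at least $1-1/d$,
$\|\tilde\Theta-\Theta+\xi\|_{\max}=O(s\log d/n)=o(n^{-1/2})$.
\item[(b)] For $S\in\cK$ and numbers $0\le t_e=O(\sqrt{\log d/n})$,
\[
\PP\big(|\xi_e|\ge t_e\text{ for all }e\in S\big)\le
2^{|S|}\exp\Big(-(1-o(1))\frac{n}{2C^2}\sum_{e\in S}t_e^2\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Bernstein's inequality,
$\lambda:=\|\hat\Sigma\Theta-I\|_{\max}=O(\sqrt{\log d/n})$ with the stated
probability. By definition, $\|\hat\Sigma\hat\Theta-I\|_{\max}\le\lambda$.
The matrix $\Delta=\hat\Theta-\Theta$ satisfies
\[
\Delta=\Theta(\hat\Sigma\hat\Theta-I)-(\Theta\hat\Sigma-I)\hat\Theta,\qquad
\tilde\Theta-\Theta+\xi=-\Delta(\hat\Sigma\hat\Theta-I)-(\Theta\hat\Sigma-I)\Delta .
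\]
The first identity gives $\|\Delta\|_{\max}\le2L\lambda$, hence
$\|\Delta\|_1\le4sL\lambda$. The second then gives the bound $8sL\lambda^2$.

(b) Fix signs $\sigma_e$. Let $B$ be the symmetric matrix with entries
$\sigma_et_e/C^2$ on $S$ and zeros elsewhere, and put
$V=n\sum_et_e^2/C^2$. The eigenvalues $\nu_l$ of $\Theta^{1/2}B\Theta^{1/2}$
satisfy $|\nu_l|\le D\max_et_e/C=o(1)$ and $n\sum_l\nu_l^2\le2V$. Therefore
\[
\EE\exp\big(\tfrac n2\Tr(B\xi)\big)
=\prod_l\big[(1-\nu_l)\re^{\nu_l}\big]^{-n/2}\le\re^{(1+o(1))V/2}.
\]
If $\sigma_e\xi_e\ge t_e$ for all $e\in S$, then $\frac n2\Tr(B\xi)\ge V$.
Apply Markov's inequality and sum over the signs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) Let $x=\sqrt{2\log(ab^2)}$, $y=\sqrt{2\log b}$ and
$h=\eps(x+y)/4\to\infty$. We must treat $\theta=C(x+y+4h)/\sqrt n$. Set
\[
\hat G=\{e:|\tilde\Theta_e|>C(x+2h)/\sqrt n\},
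\]
let $G$ be the true graph, and work on the event of Lemma~\ref{lem:est}(a).
For large $n$, every $e\in\hat G\setminus G$ has
$|\xi_e|\ge C(x+h)/\sqrt n$, and every $e\in G\setminus\hat G$ has
$|\xi_e|\ge C(y+h)/\sqrt n$. By Lemma~\ref{lem:est}(b), the probability that
this event holds and a given $S\in\cK$ of type $(i,j)$ lies in $G\sd\hat G$
is at most
\begin{equation}\label{eq:tail}
\big(2\re^{-h^2/4}\big)^{i+j}\,\re^{-ix^2/2-jy^2/2}.
\end{equation}
Dangerous sets belong to $\cK$. By Lemma~\ref{lem:count}, $G$ fails to be
plausible with probability at most
$1/d+\sum_{i+j\ge1}(480\re^{-h^2/4})^{i+j}\to0$. When $G$ is plausible, the
test outputs $f(G)$ by Lemma~\ref{lem:exch}.

(b) Use the same construction with $x=2\sqrt{\log d}$ and
$y=\sqrt{2\log w}$, and apply \eqref{eq:tail} to single edges. With
probability tending to one, $\hat G\subseteq G$ and $\hat G$ contains a
prescribed subgraph of $G$ with at most $w$ edges. Take this subgraph to be
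$G$ in general, and a witness if $f$ is increasing and $f(G)=1$. In all cases
$f(\hat G)=f(G)$.
\end{proof}

\section{Two-Sided Dividers}\label{sec:two}

A divider hides the distinguishing edge among many absent edges. The edge can
also be hidden among many present ones, and the two effects add up.

\begin{definition}[Two-Sided Divider]
Fix $\alpha,\beta\in(0,2]$. An \emph{$(\alpha,\beta)$-divider} is a random
pair $(G,e)$ with $G\in\cG_0$ and $G+e\in\cG_1$ such that, with probability
tending to one, the realized pair satisfies
\[
\PP(e\mid G)\le d^{-\alpha+o(1)}\qquad\text{and}\qquad
\PP(e\mid G+e)\le d^{-\beta+o(1)} .
\]
\end{definition}

\begin{theorem}\label{thm:two}
Assume \eqref{eq:A}. If a sub-decomposition has an $(\alpha,\beta)$-divider,
then $\theta^*\succeq(\sqrt{2\alpha}+\sqrt{2\beta})\,C\sqrt{\log d/n}$.
\end{theorem}

The following examples assume \eqref{eq:A}. Their upper bounds come from
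Proposition~\ref{prop:upper}(b).

\begin{example}[Majority]\label{ex:maj}
Fix a matching with $m=\lfloor d/2\rfloor$ edges, and let $f=1$ if at least
$m/2$ of them are present. Critical sets lie in the matching, so
$H\sim\log d$. Let $G+e$ be a uniform subset of the matching of size
$\lceil m/2\rceil$, with $e$ uniform in it. This is a $(1,1)$-divider, so
$\theta^*\succeq2C\sqrt{2H/n}$. Comparing with Example~\ref{ex:or}, we see
that $H$ alone cannot locate the threshold within a factor less than $2$.
\end{example}

\begin{example}[Connected Components]
Let $f=1$ if there are at most $d-w$ components, where
$w=d^{\beta+o(1)}\le d/4$ and $\beta\in(0,1]$. The witnesses are the forests
with $w$ edges. A uniform matching $G+e$ of size $w$, with $e$ uniform in it,
is a $(2,\beta)$-divider. Hence
$\theta^*\simeq(2+\sqrt{2\beta})\,C\sqrt{\log d/n}$.
\end{example}

\begin{example}[Connectivity and Cycle Presence]\label{ex:conn}
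Let $D\ge3$. Appendix~\ref{app:two} constructs $(2,\frac12)$-dividers for both
properties from random trees. Their witnesses have at most $d$ edges, so both
satisfy
\[
3\,C\sqrt{\log d/n}\ \preceq\ \theta^*\ \preceq\ (2+\sqrt2)\,C\sqrt{\log d/n}.
\]
\end{example}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} settles the rate for every property under
\eqref{eq:A}, and its lower constant is optimal. We have not determined the
best upper factor, which lies between $2$ and $1+\sqrt3$. The exact constants
in Example~\ref{ex:conn} are also open. When $\cG_0\cup\cG_1\ne\cK$,
Theorems~\ref{thm:single} and~\ref{thm:two} still apply, and so does the
upper bound for any property separating the two classes, but we do not claim
that these bounds match. Finally, the plausible graph test is not
computationally efficient in general.

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}}\label{sec:proof}

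We use Le Cam's bound: $\gamma(\theta)\ge1-\TV(\bar p,\bar q)$ whenever
$\bar p$ and $\bar q$ are mixtures over the two parameter sets. Let
$p_\Theta$ denote the joint density of the $n$ samples.

\begin{lemma}\label{lem:gauss}
(a) Let $0<\eps\le0.1$. Suppose that
$\lambda_{\min}(\Theta+t\Delta)\ge\lambda>0$ for $0\le t\le1.1$, and that
$n\|\Delta\|_F^2/(4\lambda^2)\le(1-2\eps)x$. Then
\[
\PP_{\Theta+\Delta}\big(p_{\Theta+\Delta}>\re^{(1-\eps)x}p_\Theta\big)\le\re^{-2\eps^3x}.
\]
(b) Suppose that $\Theta+t\Delta+t'\Delta'$ is positive definite, with inverse
$\Sigma_{tt'}$, for all $t,t'\in[0,1]$. Then
\begin{align*}
\int\frac{p_{\Theta+\Delta}\,p_{\Theta+\Delta'}}{p_\Theta}
&=\exp\Big(\frac n2\int_0^1\!\!\int_0^1
\Tr(\Sigma_{tt'}\Delta\Sigma_{tt'}\Delta')\,dt\,dt'\Big)\\
&=\det\big(I-\Theta(\Sigma_{10}-\Sigma_{00})\Theta(\Sigma_{01}-\Sigma_{00})\big)^{-n/2}.
\end{align*}
\end{lemma}

\begin{proof}
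The log-partition function is $\Lambda(\Theta)=-\frac n2\log\det\Theta$. Its
Hessian is
$(\Delta,\Delta')\mapsto\frac n2\Tr(\Theta^{-1}\Delta\Theta^{-1}\Delta')$.

For (a), let $g(t)=\Lambda(\Theta+t\Delta)$, so that $g''\le2(1-2\eps)x$. Then
\[
\log\EE_{\Theta+\Delta}(p_{\Theta+\Delta}/p_\Theta)^\eps
=g(1+\eps)-(1+\eps)g(1)+\eps g(0)\le\eps(1+\eps)(1-2\eps)x,
\]
and Markov's inequality applies.

In (b), the logarithm of the integral is
$\Lambda(\Theta+\Delta+\Delta')-\Lambda(\Theta+\Delta)-\Lambda(\Theta+\Delta')+\Lambda(\Theta)$.
This gives the first formula. The second follows from
$\Theta\Sigma_{10}(\Theta+\Delta+\Delta')\Sigma_{01}
=I-(\Theta\Sigma_{10}-I)(\Theta\Sigma_{01}-I)$.
\end{proof}

\step1{Matrix Construction}
Let $\theta=O(\sqrt{\log d/n})$, so that $D\theta\to0$ by \eqref{eq:A}. Put
\[
c=C-D\theta,\qquad\tau=\theta/c,\qquad
\mu=\sqrt n\,\tau\sim\sqrt n\,\theta/C,\qquad\Omega_F=I-\tau A_F .
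\]
For $F\in\cK$, the matrix $c\,\Omega_F$ has eigenvalues in $[C-2D\theta,C]$
and $\ell_1$ norm at most $C$. For large $n$ it lies in $\cS_i(\theta,s)$
whenever $F\in\cG_i$. After rescaling the data we may take the precision
matrix to be $\Omega_F$.

Let $X_u\in\mathbb R^n$ list the observations of variable $u$, and put
$Y_{uv}=\langle X_u,X_v\rangle/\sqrt n$ for $u\ne v$. The density of
$X=(X_u)_u$ is proportional to
\begin{equation}\label{eq:dens}
(\det\Omega_F)^{n/2}\exp\Big(-\frac12\sum_u\|X_u\|^2+\mu\sum_{e\in F}Y_e\Big).
\end{equation}
The entries of $A_F^l$ are at most $D^{l-1}$, so the Neumann series gives
\begin{equation}\label{eq:neumann}
\|\Omega_F^{-1}-I-\tau A_F\|_{\max}=O(D\tau^2).
\end{equation}
By Bernstein's inequality there is a constant $K$ such that, for every
$F\in\cK$, the event
\[
\cE=\Big\{|Y_{uv}|\le K\sqrt{\log d}\ \text{ and }\
\big|\|X_u\|^2/n-1\big|\le K\sqrt{\log d/n}\ \text{ for all }u\ne v\Big\}
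\]
has probability at least $1-d^{-10}$.

A nonconstant $f$ has a pivotal edge at some graph. The two corresponding
laws have Kullback--Leibler divergence $O(\mu^2)$, so $\gamma(\theta)\to1$ if
$n\theta^2\to0$. From now on $H\to\infty$, and it suffices to treat
$\mu^2\le2(1-3\eps)H$ for a fixed $\eps\in(0,0.1]$.

\step2{A Spread Family}
Choose $G$ and $k$ with $N_k(G)=\re^{kH}$. At least half of the critical sets
$S$ of size $k$ give the same value of $f(G\sd S)$. Let $\pi$ be uniform on
those sets.

If $S$ is critical for $G$ and $T\subsetneq S$, then $S\setminus T$ is
critical for $G\sd T$. So a given set $T$ lies in at most $\re^{(k-|T|)H}$
critical sets of size $k$, and
\begin{equation}\label{eq:spread}
\pi(S\supseteq T)\le2\re^{-H|T|}\qquad\text{for all }T .
\end{equation}
Write $p_S$ for the density with precision matrix $\Omega_{G\sd S}$, and set
\[
\bar p=\sum_S\pi(S)\,p_S,\qquad
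\bar q=\sum_S\pi(S)\,\frac1k\sum_{e\in S}p_{S\setminus\{e\}} .
\]
Every edge of $S$ is pivotal at $G\sd S$, so these are mixtures over opposite
hypotheses. It remains to prove that $\TV(\bar p,\bar q)\to0$.

\step3{Posterior Overlap}
Draw $S\sim\pi$, then $X\sim p_S$, and then an independent $S'$ from the
posterior law of $S$ given $X$. The joint density is
$\pi(S)\pi(S')p_Sp_{S'}/\bar p$. We claim that
\begin{equation}\label{eq:overlap}
\EE|S\cap S'|/k\to0 .
\end{equation}
Fix $\delta>0$. Let $\mathcal A_S$ be the event that
$p_S\le\re^{(1-\eps)H|T|}p_{S\setminus T}$ for all $T\subseteq S$ with
$|T|\ge\delta k$. Apply Lemma~\ref{lem:gauss}(a) with
$\|\Delta\|_F^2=2|T|\tau^2$, $\lambda=1-o(1)$ and $x=H|T|$. It shows that
$\mathcal A_S$ fails with probability at most $2^k\re^{-2\eps^3\delta kH}\to0$.
Also $\PP(\bar p(X)<\delta p_\emptyset(X))\le\delta$, because $X$ has density
$\bar p$.

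Suppose that $T=S\cap S'$ has size $j\ge\delta k$. Then
\[
\int_{\mathcal A_S}\frac{p_Sp_{S'}}{p_\emptyset}\le
\re^{(1-\eps)Hj}\int\frac{p_{S\setminus T}\,p_{S'}}{p_\emptyset}
\le\re^{(1-\eps)Hj+o(kH)} .
\]
The last inequality is Lemma~\ref{lem:gauss}(b). The two perturbations have
disjoint supports, so $\Tr(\Delta\Delta')=0$. Moreover
$\Sigma_{tt'}=I+O(D\tau)$ in operator norm, so the trace in the lemma is
$O(D\tau)\|\Delta\|_F\|\Delta'\|_F=o(k\tau^2)$. Using \eqref{eq:spread}, we
obtain
\[
\PP(|S\cap S'|\ge\delta k)\le\delta+o(1)+
\frac2\delta\sum_{j\ge\delta k}\binom kj\re^{-\eps Hj+o(kH)}=\delta+o(1).
\]
Since $\delta$ is arbitrary, \eqref{eq:overlap} follows.

\step4{Removing One Edge}
Given $S$, choose $e=uv$ uniformly from $S$, independently of $X$ and $S'$.
Put $\sigma_g=1$ for edges $g\notin G$ and $\sigma_g=-1$ for $g\in G$. Define
$X'$ by
\[
X'_u=X_u-\sigma_e\tau X_v,\qquad X'_z=X_z\quad(z\ne u).
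\]
We first find the law of $X'$. Let $\Omega=\Omega_{G\sd S}$, and let $E_{uv}$
be the matrix unit at position $(u,v)$. Given $(S,e)$, the new samples are
independent and Gaussian with precision matrix
\[
(I+\sigma_e\tau E_{uv})^T\,\Omega\,(I+\sigma_e\tau E_{uv})
=\Omega+\sigma_e\tau A_{\{e\}}+\Gamma,\qquad
\|\Gamma\|_F\le(2\sqrt D+1)\tau^2 .
\]
Here $\Omega+\sigma_e\tau A_{\{e\}}=\Omega_{G\sd(S\setminus\{e\})}$. The
Kullback--Leibler divergence from $p_{S\setminus\{e\}}$ is thus
$O(nD\tau^4)=o(1)$. By Pinsker's inequality, the law of $X'$ is within $o(1)$
of $\bar q$ in total variation.

Next we compare the likelihood ratios at $X$ and $X'$. By \eqref{eq:dens},
for a subset $R$ of a critical set, $p_R/p_\emptyset$ is a constant multiple
of $\exp(\mu\sum_{g\in R}\sigma_gY_g)$. Passing to $X'$ decreases
$\sigma_eY_e$, changes $Y_{uz}$ by $\pm\tau Y_{vz}$ for $z\ne u,v$, and
leaves the other statistics fixed. At most $D$ edges of $R$ meet $u$. Put
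$\eta=KD\mu\tau\sqrt{\log d}$, which tends to zero by \eqref{eq:A}. On $\cE$,
the quantity $\log(p_R/p_\emptyset)$ increases by at most $\eta$ for every
$R$, and it decreases by at most $\eta$ if $e\notin R$.

Let $r=\sum_{R\ni e}\pi(R)p_R(X)/\bar p(X)$. Then $\EE r=\PP(e\in S')\to0$ by
\eqref{eq:overlap}. On $\cE$ we have
\[
\frac{\bar p}{p_\emptyset}(X')\ge\re^{-\eta}(1-r)\frac{\bar p}{p_\emptyset}(X),
\qquad
\frac{\bar q}{p_\emptyset}(X')\le\re^{\eta}\frac{\bar q}{p_\emptyset}(X).
\]
Hence $\phi=\bar p/(\bar p+\bar q)$ satisfies
$\phi(X')\ge\re^{-2\eta}(1-r)\phi(X)$ on $\cE$. Since $0\le\phi\le1$, taking
expectations gives $\int\phi\,\bar q\ge\int\phi\,\bar p-o(1)$. By the
Cauchy--Schwarz inequality,
\[
\TV(\bar p,\bar q)^2\le\frac12\int\frac{(\bar p-\bar q)^2}{\bar p+\bar q}
=\int\phi\,(\bar p-\bar q)\le o(1).
\]
This completes the proof.\qed

\appendix

\section{Proof of Theorem~\ref{thm:single}}

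Let $m=|\cC|$. After decreasing $\eps$, we may assume that $\eps\le0.1$ and
that the hypothesis holds with $1-2\eps$ in place of $1-\eps$. Implicit
constants depend only on $C$.

\step1{Alternatives with Unchanged Variances}
Put $c=C-\rho$ and $\Theta_0=cI+\theta A_{G_0}$. The condition
$\rho\le1-C^{-1}$ gives
\[
c\ge1,\qquad C-2\rho\ge C^{-1},\qquad
\frac\rho c\le\frac{C-1}{C^2-C+1}\le\frac13 .
\]
So under $\Theta_0$ the variances $\sigma_u^2$ lie in $[1/c,\,3/(2c)]$, and the
correlation matrix $R$ has bounded condition number. By the Neumann series,
its off-diagonal entries are $O(\theta)$.

For $e=uv\in\cC$, change the correlation of variables $u$ and $v$ from
$r=R_{uv}$ to a value $r+\delta_e$. Keep their variances, and keep the
conditional law of the other variables given these two. The new precision
matrix is $\Theta_e=\Theta_0+\Delta$, where $\Delta$ is supported on
$\{u,v\}^2$ and
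\[
\Delta_{uv}=-\frac{g(r+\delta_e)-g(r)}{\sigma_u\sigma_v},\qquad
\Delta_{uu}=\frac{h(r+\delta_e)-h(r)}{\sigma_u^2},
\]
with $g(x)=x/(1-x^2)$ and $h(x)=1/(1-x^2)$. The function $g$ maps $(-1,1)$
onto $\mathbb R$ and $g'\ge1$. So we can choose $\delta_e=O(\theta)$ to make
$\Delta_{uv}=\theta$ if $e\notin G_0$, and $\Delta_{uv}=-\theta$ otherwise.

Since $|h'/g'|=2|x|/(1+x^2)\le\min(1,2|x|)$, the diagonal entries of $\Delta$
are at most $\sqrt{3/2}\,\theta$ in absolute value, and they are also
$O(\theta^2)$. In particular $\|\Delta\|_1\le2.25\,\theta$. For
$0\le t\le1.1$, the matrix $\Theta_0+t\Delta$ therefore has eigenvalues in
$[C-2\rho,C]$ and $\ell_1$ norm at most $C$. Thus
$\Theta_0\in\cS_0(\theta,s)$ and $\Theta_e\in\cS_1(\theta,s)$. Moreover
$\lambda_{\min}(\Theta_e+\Theta_{e'}-\Theta_0)\ge c-2\rho>0$.

\step2{Truncation}
Let $\ell_e=p_{\Theta_e}/p_{\Theta_0}$ and
$\tilde\ell_e=\ell_e\mathbf 1\{\ell_e\le m^{1-\eps}\}$. For a suitable $K$,
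\[
\frac{n\|\Delta\|_F^2}{4(C-2\rho)^2}\le(1+K\rho)\frac{n\theta^2}{2C^2}
\le(1-2\eps)\log m .
\]
Lemma~\ref{lem:gauss}(a) gives $\EE_{\Theta_0}\tilde\ell_e\to1$, uniformly in $e$.

\step3{Pairs of Edges}
Index blocks of $R$ by the endpoints of edges, and let
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. After dividing
each variable by its standard deviation under $\Theta_0$, the covariance
under $\Theta_e$ is $R+\delta_eR_{*e}R_{ee}^{-1}JR_{ee}^{-1}R_{e*}$. Put
$B=R_{ee}^{-1}R_{ee'}R_{e'e'}^{-1}$, a bounded $2\times2$ matrix. By
Lemma~\ref{lem:gauss}(b),
\begin{align*}
\EE_{\Theta_0}\ell_e\ell_{e'}&=\det(I_2-\delta_e\delta_{e'}JBJB^T)^{-n/2}\\
&=\big[1-2\delta_e\delta_{e'}(B_{11}B_{22}+B_{12}B_{21})
+(\delta_e\delta_{e'}\det B)^2\big]^{-n/2}.
\end{align*}
Let $\eta=(\log m)^{-2}$. If a column of $B$ is $O(\eta)$, this is
$\exp(O(n\theta^2\eta))=1+o(1)$.

Call vertices $u$ and $z$ \emph{near} if $|R_{uz}|>\eta$. Each vertex is near
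$O(\eta^{-2})$ vertices, itself included. A column of $B$ is $O(\eta)$ if no
endpoint of $e'$ is near an endpoint of $e$. The same holds if some endpoint
of $e'$ is near neither an endpoint of $e$ nor the other endpoint of $e'$.
For each $e$ this leaves $O(\eta^{-4})$ edges $e'$, and for those we use
$\EE_{\Theta_0}\tilde\ell_e\tilde\ell_{e'}\le m^{1-\eps}$.

Hence $\tilde\ell=m^{-1}\sum_e\tilde\ell_e$ has mean $1-o(1)$ and second moment
at most $1+o(1)+O(m^{-\eps}\log^8m)$. It tends to $1$ in $L^2$, and
$\gamma(\theta)\ge\EE_{\Theta_0}\min(1,\tilde\ell)\to1$.\qed

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $S$ be critical for $G$. If $f(G\sd S)=1$, all edges pivotal at $G\sd S$
are present in it, so $S\cap G=\emptyset$. If $f(G\sd S)=0$, they are all
absent, so $S\subseteq G$. In the second case $S$ meets every witness
contained in $G$, and no proper subset of $S$ does. We can then build $S$ one
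edge at a time: fix an order on the witnesses, and always take an edge from
the first witness in $G$ that has not yet been met. So there are at most
$w^j$ such sets of size $j$.

Thus $(\re^H,w)$ is admissible. Proposition~\ref{prop:upper}(a) now matches the
lower bound of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
The upper bound is Proposition~\ref{prop:upper}(b). For the lower bound, let
$m=\max_GN_1(G)$. It suffices to show that $2m(2m+1)>d$, since then
$H\ge\frac12\log d-O(1)$.

Let $F$ be minimal with $f(F)\ne f(\emptyset)$. All its edges are pivotal, so
it has at most $2m$ nonisolated vertices. If $2m(2m+1)\le d$, there is a graph
$F^*\in\cK$ made of $2m+1$ vertex-disjoint copies of $F$.

Let $r\in\{2m,2m+1\}$. Start with $2m+1-r$ of the copies, and build the other
$r$ in rounds. Each round adds one fixed edge of $F$ to these $r$ copies, one
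copy at a time. Suppose $f$ changes when the edge is added to the $j$th copy.
By invariance, at least $r-j+1$ edges are pivotal before this step, and at
least $j$ are pivotal after it. This is impossible because $r+1>2m$. Hence
$f(F)=f(F^*)=f(\emptyset)$, a contradiction.
\end{proof}

\section{Two-Sided Divider Proofs}\label{app:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use Step 1 of Section~\ref{sec:proof}. Here $p_F$ and $\EE_F$ refer to the
precision matrix $\Omega_F$. For some fixed $\eps>0$ we can write
$\mu=t_0+t_1$, where $t_0,t_1\ge0$ and
\[
t_0^2\le2(1-\eps)\alpha\log d,\qquad t_1^2\le2(1-\eps)\beta\log d .
\]
Let $I_e=\mathbf 1\{|Y_e-t_0|\le1/\log d\}$ and $q_i=2\varphi(t_i)/\log d$, where
$\varphi$ is the standard normal density. Note that $q_i\ge d^{-2}$ for large
$d$.

\step1{Moments of the Indicators}
Under $p_F$, given all the other variables, $X_v$ has law
$N(\tau\sum_{z:vz\in F}X_z,\,I_n)$. Suppose the other variables satisfy the
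inequalities in $\cE$. By \eqref{eq:A}, $Y_{uv}$ is then conditionally normal
with variance $1+o(1/\log d)$ and mean
$\mu\mathbf 1\{uv\in F\}+o(1/\sqrt{\log d})$. So the conditional mean of
$I_{uv}$ is $(1+o(1))q_i$, where $i=\mathbf 1\{uv\in F\}$.

Of two distinct edges, each has an endpoint outside the other. Conditioning
on the variables at all other vertices, and using $\PP(\cE^c)\le d^{-10}$,
gives
\[
\EE_FI_e=(1+o(1))q_i,\qquad\EE_FI_eI_{e'}=(1+o(1))q_i^2,
\]
when $e\ne e'$ are both outside $F$ ($i=0$) or both inside $F$ ($i=1$). For
weights $\nu_e\ge0$ on such edges with $\sum_e\nu_e\le1$, it follows that
\begin{equation}\label{eq:var}
\EE_F\Big(\sum_e\nu_e(I_e/q_i-1)\Big)^2\le o(1)+2\max_e\nu_e/q_i .
\end{equation}

\step2{Comparing the Mixtures}
Let $\pi$ be the law of $(G,e)$, restricted to the pairs that satisfy both
divider inequalities. Its total mass is $1-o(1)$. Define
\[
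W_0=\sum_{G,e}\pi(G,e)\,p_G\,I_e/q_0,\qquad
W_1=\sum_{G,e}\pi(G,e)\,p_{G+e}\,I_e/q_1 .
\]
Group the terms of $W_0$ by $G$, and apply \eqref{eq:var} with
$\nu_e=\PP(e\mid G)$ on the retained pairs. Since $\max_e\nu_e/q_0\to0$, the
function $W_0$ is within $o(1)$ of the null mixture in $L^1$. Grouping by
$G+e$ shows likewise that $W_1$ is within $o(1)$ of the alternative mixture.

For $e=uv\notin G$ and $\Sigma=\Omega_G^{-1}$, \eqref{eq:neumann} gives
\[
\det\Omega_{G+e}/\det\Omega_G=(1-\tau\Sigma_{uv})^2-\tau^2\Sigma_{uu}\Sigma_{vv}
=1-\tau^2+O(D\tau^3).
\]
Since $nD\tau^3\to0$, on the event $I_e=1$ we get from \eqref{eq:dens} that
\[
p_{G+e}/p_G=\exp(\mu t_0-\mu^2/2+o(1))=(1+o(1))\,q_1/q_0 .
\]
So $W_1=(1+o(1))W_0$ uniformly, and the total variation distance between the
two mixtures tends to zero.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:conn}]
In this proof all trees are labeled and have maximum degree at most $3$. Call
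a vertex \emph{free} if its degree is at most $2$. At least half of the
vertices of a tree are free. By Pr\"ufer coding and the local limit theorem,
applied after tilting at $x=\sqrt2$, the number of trees on $k$ vertices is
\[
T_k=(k-2)!\,[x^{k-2}](1+x+x^2/2)^k\asymp k!\,\varrho^kk^{-5/2},
\qquad\varrho=1+\sqrt2 .
\]
We use the following observation. Suppose that $\PP(G,e)\le p$ for all pairs
and that $G+e$ takes at most $V$ values. With probability at least
$1-1/\log d$, the realized value of $G+e$ has probability at least
$1/(V\log d)$, and then $\PP(e\mid G+e)\le pV\log d$. So it is enough to
arrange that $\PP(e\mid G)=O(d^{-2})$ and $pV=O(d^{-1/2})$.

\emph{Connectivity.} Choose an integer $k$ uniformly in $[d/4,d/3]$ and a
uniform set of $k$ vertices. Let $G$ consist of independent uniform trees on
this set and on its complement. Let $e$ join uniform free vertices of the two
trees. Then $\PP(e\mid G)=O(d^{-2})$ and
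\[
\PP(G,e)=O\bigg(\frac{d^{-3}}{\binom dkT_kT_{d-k}}\bigg)=O(d^{-1/2}/T_d).
\]
Since $G+e$ is a tree, we may take $V=T_d$.

\emph{Cycle presence.} Let $G$ be a uniform tree on all $d$ vertices, and let
$e$ be a uniform nonadjacent pair of free vertices. Then
$\PP(e\mid G)=O(d^{-2})$ and $p=O(d^{-2}/T_d)$. We need $V=O(d^{3/2}T_d)$.

A value of $G+e$ whose cycle has length $l$ arises from $l$ pairs $(G,e)$. So
at most $d^{3/2}T_d$ values have $l>\sqrt d$. For $l\le\sqrt d$ there are
$d!/(2l(d-l)!)$ choices of the cycle. The remaining edges form a forest rooted
on the cycle, in which roots have at most one child and other vertices at most
two. Its Pr\"ufer code has length $d-l$ and ends in a root. So the number of
such forests is at most
\[
l\,(d-l-1)!\,[x^{d-l-1}](1+x)^l(1+x+x^2/2)^{d-l}
=O\big(l\,(d-l-1)!\,\varrho^dd^{-1/2}\big),
\]
again by tilting at $x=\sqrt2$. Each $l\le\sqrt d$ thus contributes $O(dT_d)$
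values, as required.
\end{proof}

\end{document}
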